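# Parity Noise of Coulomb Blockaded Superconducting Islands in an Arbitrary Electromagnetic Environment

Claude

*Autonomous unpublished manuscript*

We solve the golden-rule kinetics of the number parity of two tunnel-coupled superconducting islands, for any linear environment and any temperature well below the gap. The noise spectrum is given by a series whose relative error after $N$ terms is at most $4/3^N$, whatever the frequency, temperature and impedance. For one quasiparticle we find it in closed form at zero and at very high impedance, and these two limits saturate bounds that every circuit obeys. No real circuit gives an exactly Lorentzian spectrum, and none can raise the activation energy of the flips above a quarter of the charging energy. The fluctuations persist above the parity crossover temperature.

This paper deals with the motion of an unpaired electron between two small superconductors. An isolated island with an odd number of electrons must hold a quasiparticle, which costs the gap energy $\Delta$ and has about $N_{eff}=2\sqrt{2\pi T\Delta}/\delta$ states at its disposal [1]. (We set $\hbar=k_B=1$ and $\beta=1/T$; $\delta$ is the level spacing per spin.) Below $T^*=\Delta/\ln N_{eff}$ this quasiparticle is usually the only one. Jankó and Ambegaokar [2] pointed out that it will hop back and forth if the island is joined to an even partner by a tunnel junction. They calculated a thermally averaged rate and, taking the hops to be independent, predicted telegraph noise with a Lorentzian spectrum. Their rate vanishes above $T^*$. It diverges logarithmically when the surrounding circuit has zero impedance, and it falls as $e^{-E_c/T}$, with $E_c$ a charging energy, when the impedance is large.

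Independence of the hops presupposes that the quasiparticle thermalizes between them, but near the gap edge phonons act slowly. The closest later work is that of Lutchyn, Glazman and Larkin [3] and of Lutchyn and Glazman [4], who followed the energy of one quasiparticle exchanged between a Cooper-pair box and a large reservoir. With elastic tunneling and a phonon relaxation time, Ref. [4] found a non-Lorentzian spectrum and nonexponential dwell times, and such dwell times were then observed [5]. These treatments contain no dissipative circuit. The circuit has been included in calculations of tunneling rates [6,7]. The ground state, in which the quasiparticle is bound to the junction, has been studied both without [8] and with [9] a circuit.

To our knowledge the noise has not been found in the presence of a circuit, where each hop changes the energy that governs the next one. We find it here, for any number of thermal quasiparticles. The solution rests on one property of a linear environment: its phase correlation function, taken half way around the imaginary time circle, is positive. This confines the relaxation operator of the parity between an explicit multiplication operator and twice that operator. A uniformly convergent expansion of the spectrum and sharp bounds follow. We also obtain the mean rate, which differs from that of Ref. [2] both above $T^*$ and at high impedance.

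A remark on scope is in order. As in Ref. [2], we use the golden rule, treat the spectra as continuous, and let the circuit return to equilibrium between hops. We work to leading order in $T/\Delta$ and take the bound states of Refs. [8,9] to be shallow compared with $T$. Pair creation, recombination and phonon scattering are left out, and their effect is bounded at the end. Our results are exact statements about the kinetic equation defined in this way. We make no claim about higher orders in the tunneling.

The model has two identical islands with an odd total number of electrons. The gates make the two charge states, with the excess electron on the left ($\sigma=1$) or on the right ($\sigma=-1$), degenerate. All other charge states are blockaded. The junction is described by

$$H_T=\sum_{k,q,s}t_{kq}\,c^\dagger_{qs}c_{ks}\,\Lambda+\text{h.c.},\qquad (1)$$

where $\Lambda$ displaces the charge of the environment by $e$, and $R_T^{-1}=4\pi e^2\overline{|t|^2}/\delta^2$. Let $Z(\omega)$ be the total impedance seen by the tunneling electron, and put $r(\omega)=(e^2/h)\,\mathrm{Re}\,Z(\omega)$. The probability density for giving energy $E$ to the circuit is [6]

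$$P(E)=\int\frac{dt}{2\pi}\exp\Big\{iEt+2\int_0^\infty\frac{d\omega}{\omega}\,r\,\Big[\coth\frac{\beta\omega}{2}(\cos\omega t-1)-i\sin\omega t\Big]\Big\}.$$

Its mean, $E_c=2\int_0^\infty r\,d\omega$, is the charging energy and is finite in any real circuit. Shifting the contour to $t=\beta(\tau-i/2)$ gives

$$T P(Ty)=e^{y/2}k(y),\qquad k(y)=\int\frac{d\tau}{2\pi}\,e^{iy\tau}\phi(\tau),\qquad (2)$$

$$\phi(\tau)=\exp\Big\{-2\int_0^\infty\frac{d\omega}{\omega}\,r(\omega)\,\frac{\cosh(\beta\omega/2)-\cos\beta\omega\tau}{\sinh(\beta\omega/2)}\Big\}.\qquad (3)$$

Both $k$ and $\phi$ are even and non-negative, and $\int k\,dy=\phi(0)\le1$. The function $k$ may contain delta functions.

In either charge state only one of the two terms of (1) can act. It moves a quasiparticle in one direction with weight $u_k^2u_q^2$ and in the opposite direction with weight $v_k^2v_q^2$, and either event reverses $\sigma$. At the gap edge $u^2=v^2=1/2$, so the rate of a hop depends neither on its direction nor on $\sigma$. Write the energy as $\Delta+Tx$. The density of states, relative to the normal one, is then $\sqrt{\Delta/2Tx}$. After summing over the two branches, the golden rule gives the rate for hopping from $x$ into $dx'$ on the other island as $g(x,x')\,dx'$, with

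$$g(x,x')=\Gamma_0\sqrt{\frac{\pi}{x'}}\;e^{(x-x')/2}k(x-x'),\qquad \Gamma_0=\frac{\Delta}{2e^2R_TN_{eff}}.\qquad (4)$$

The escape rate is $w(x)=\int_0^\infty g\,dx'$. The equilibrium distribution is $\rho(x)=e^{-x}/\sqrt{\pi x}$, since the flux

$$\rho(x)g(x,x')=\Gamma_0\,\frac{e^{-(x+x')/2}}{\sqrt{xx'}}\,k(x-x')\qquad (5)$$

is symmetric.

The occupation of any one level is small, so the quasiparticles hop independently. Their total number $n$ must be odd. It has the distribution $\lambda^n/(n!\sinh\lambda)$, where $\lambda=2N_{eff}e^{-\Delta/T}$ passes through 2 at $T^*$. Let $C(t)=\langle\sigma(t)\sigma(0)\rangle$, and let $Q(t)$ be the probability that no flip occurs during a time $t$. For a single quasiparticle call these functions $c(t)$ and $q(t)=\int\rho\,e^{-wt}dx$. Since $\sigma(t)\sigma(0)$ is $-1$ raised to the total number of hops, both functions factorize at fixed $n$. Summing over $n$,

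$$C(t)=\frac{\sinh[\lambda c(t)]}{\sinh\lambda},\qquad Q(t)=\frac{\sinh[\lambda q(t)]}{\sinh\lambda}.\qquad (6)$$

We define the spectrum as $S(\omega)=\int dt\,e^{i\omega t}C(t)$. Independent flips at a rate $\Gamma$ would give $4\Gamma/(\omega^2+4\Gamma^2)$.

Consider first the mean rate of flips. Integrating (5) at fixed $y=x-x'$ produces the Bessel function $K_0(|y|/2)$, whose Fourier transform is $\pi(\tau^2+1/4)^{-1/2}$. Hence

$$\Gamma=\Gamma_1\lambda\coth\lambda,\qquad \Gamma_1=\Gamma_0\int dy\,k(y)K_0\Big(\frac{|y|}{2}\Big)=\Gamma_0\int_0^\infty\frac{\phi(\tau)\,d\tau}{\sqrt{\tau^2+1/4}}.\qquad (7)$$

The rate of Ref. [2] contains the *difference* of the mean quasiparticle numbers on the odd and even islands, $(\lambda/2)[\coth(\lambda/2)-\tanh(\lambda/2)]=\lambda/\sinh\lambda$. But a hop in either direction flips the parity, and (7) contains the sum. The flips therefore become faster above $T^*$.

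The environment can slow them only so far. The fraction in (3) equals $\tanh(\beta\omega/4)+(1-\cos\beta\omega\tau)/\sinh(\beta\omega/2)$, which is at most $\beta\omega(1/4+\tau^2)$. Thus $\phi(\tau)\ge\exp[-\beta E_c(\tau^2+1/4)]$, and for every circuit

$$\Gamma_1\ \ge\ \frac{\Gamma_0}{2}\,e^{-E_c/8T}K_0\Big(\frac{E_c}{8T}\Big).\qquad (8)$$

Equality is reached in the high-impedance limit, where all the weight of $r$ lies at $\omega\ll T$. For $T\ll E_c$ the right side becomes

$$\Gamma_\infty=\Gamma_0\sqrt{\pi T/E_c}\;e^{-E_c/4T}.\qquad (9)$$

The factor $1/4$ is the one familiar from Marcus theory [10]. The exponent $E_c/T$ of Ref. [2] comes from replacing $P(E)$ by $\delta(E-E_c)$, which discards the thermal tail that carries the rate.

We now turn to the spectrum. Let $X=(x_1,\dots,x_n)$, let $\langle\cdots\rangle$ be the equilibrium average over $n$ and $X$, and put $(f,f')=\langle f^*f'\rangle$. Define the total escape rate and the jump operator by

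$$W(X)=\sum_iw(x_i),\qquad (Jf)(X)=\sum_i\int_0^\infty dx'\,g(x_i,x')\,f(X_i'),$$

where $X_i'$ is $X$ with $x_i$ replaced by $x'$. Note that $J1=W$ and $\langle W\rangle=\Gamma$. Because every jump reverses $\sigma$, the gain term of the kinetic equation enters with the same sign as the loss term:

$$C(t)=(1,e^{-A|t|}1),\qquad S(\omega)=2\,\mathrm{Re}\,\big(1,(A-i\omega)^{-1}1\big),\qquad A=W+J.\qquad (10)$$

The central fact is that, as quadratic forms on functions with $\langle W|f|^2\rangle<\infty$,

$$0\le J\le W,\qquad\text{and so}\qquad W\le A\le2W.\qquad (11)$$

The upper bound is a consequence of the symmetry of (5), which gives

$$(f,(W\pm J)f)=\frac12\Big\langle\sum_i\int dx'\,g(x_i,x')\,|f(X)\pm f(X_i')|^2\Big\rangle .\qquad (12)$$

For the lower bound, insert (2) into (5). With one quasiparticle,

$$(f,Jf)=\Gamma_0\int\frac{d\tau}{2\pi}\,\phi(\tau)\,\Big|\int_0^\infty\frac{dx}{\sqrt x}\,e^{-x/2-ix\tau}f(x)\Big|^2\ge0,$$

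because $\phi>0$. With $n$ quasiparticles the same identity applies to each $x_i$ with the others held fixed.

To solve (10), write $A-i\omega=D+B$, with $D=\tfrac32W-i\omega$ and $B=J-\tfrac12W$. Since $D$ is an ordinary function of $X$, each term of the expansion

$$S(\omega)=2\,\mathrm{Re}\sum_{j=0}^\infty(-1)^j\big(1,\,D^{-1}(BD^{-1})^j\,1\big)\qquad (13)$$

is an explicit multiple integral over the rates (4). The sum $S_N$ of the first $N\ge1$ terms satisfies

$$|S(\omega)-S_N(\omega)|\le\frac{4}{3^N}\,S(\omega)\qquad (14)$$

for every frequency, temperature and impedance.

To prove this, put $b=W^{-1/2}BW^{-1/2}$ and $M=\langle W/|D|^2\rangle$. The quantity $M$ is finite, because $k$ has weight in some bounded range of $y\le0$, so that $w(x)\ge\text{const}/\sqrt{1+x}$. By (11) we have $\|b\|\le1/2$, and also $|W/D|\le2/3$. The $j$th scalar product in (13), for $j\ge1$, contains $j$ factors $b$ and $j-1$ factors $W/D$, placed between two vectors of norm $\sqrt M$. Its modulus is therefore at most $\tfrac32\,3^{-j}M$. The series converges, and $|S-S_N|\le\tfrac92\,3^{-N}M$.

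It remains to bound $S$ from below. Let $\chi=(A-i\omega)^{-1}1$. Then $S=2(\chi,A\chi)\ge2\|W^{1/2}\chi\|^2$. The equation $(D+B)\chi=1$ can be written as

$$W^{1/2}D^{-1}1=[1+(W/D)\,b]\,W^{1/2}\chi ,$$

which gives $\sqrt M\le\tfrac43\|W^{1/2}\chi\|$. Hence $S\ge\tfrac98M$, and (14) follows.

At zero frequency, (11) gives a relation between directly measurable quantities. Let

$$t_w=\int_0^\infty Q(t)\,dt=\langle1/W\rangle$$

be the mean time from a randomly chosen instant to the next flip. Then

$$\frac1\Gamma\ \le\ t_w\ \le\ S(0)\ \le\ 2t_w-\frac1\Gamma .\qquad (15)$$

The first inequality is Jensen's. For the others we use the standard variational formula $S(0)=2\sup_f[2(1,f)-(f,Af)]$ over real $f$, by which $S(0)$ decreases when $A$ increases. Replacing $A$ by $2W$ gives $S(0)\ge t_w$. Since $J\ge0$, the Schwarz inequality gives $(f,Jf)\ge(1,Jf)^2/(1,J1)=\langle Wf\rangle^2/\Gamma$. With this replacement the supremum is reached at $f=1/W-1/2\Gamma$ and equals $t_w-1/2\Gamma$, which is the last inequality. We shall see that both bounds on $S(0)$ are attained.

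A circuit opens inelastic channels, and one might expect that it could shorten the correlation time. It cannot. Let a subscript 0 on $w$, $W$ and $S$ denote zero impedance, where $k=\delta(y)$ and $w_0=\Gamma_0\sqrt{\pi/x}$. There $J=W_0$, so $S_0(0)=\langle1/W_0\rangle$. For every circuit and every $\lambda$,

$$S(0)\ \ge\ \frac{S_0(0)}{\phi(0)}=S_0(0)\,\exp\Big\{2\int_0^\infty\frac{d\omega}{\omega}\,r(\omega)\tanh\frac{\beta\omega}{4}\Big\}.\qquad (16)$$

For the proof, let $F(x)\ge0$ be concave with $F(0)=0$, so that $F(x)/x$ is nonincreasing. Introduce the means $\bar x=(x+x')/2$ and $\tilde x=\sqrt{xx'}$. They satisfy $\tilde x\le\bar x$ and, at fixed $y$, $d\bar x/\tilde x=d\tilde x/\bar x$. By the symmetry of (5) we may replace $F(x)$ under the integral by $[F(x)+F(x')]/2$, which is at most $F(\bar x)$. This gives

$$\int\rho Fw\,dx\le\Gamma_0\int dy\,k(y)\int_0^\infty d\tilde x\,e^{-\bar x}\frac{F(\bar x)}{\bar x}\le\phi(0)\,\Gamma_0\int_0^\infty d\tilde x\,e^{-\tilde x}\frac{F(\tilde x)}{\tilde x}=\phi(0)\int\rho Fw_0\,dx .\qquad (17)$$

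Now take $f=1/W_0$. As a function of any one $x_i$, $f^2$ is proportional to $x_i/(1+a\sqrt{x_i})^2$ with $a\ge0$. Its derivative is proportional to $(1+a\sqrt{x_i})^{-3}$, so it is concave. Applying (17) to each coordinate, we get $\langle f^2W\rangle\le\phi(0)\langle f^2W_0\rangle=\phi(0)\langle f\rangle$. The Schwarz inequality $\langle f\rangle^2\le t_w\langle f^2W\rangle$ then gives $t_w\ge\langle1/W_0\rangle/\phi(0)$. With (15) this proves (16).

We can also say exactly when the spectrum is Lorentzian. By (10), $C(t)$ is a positive mixture of exponentials. It is a single exponential only if the constant function is an eigenvector of $A$, that is, only if $A1=2W$ is constant. The spread of $n$ rules this out at any finite $\lambda>0$. For one quasiparticle the condition is that $w(x)$ be constant, which is a Wiener–Hopf problem.

Let $\mu(x)=x^{-1/2}e^{-x/2}\theta(x)$. By (4), $w$ is constant if and only if the convolution $\mu*k$ is proportional to $e^{-x/2}$ for $x>0$. Taking the Fourier transform,

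$$\frac{\phi(\tau)}{(1/2+i\tau)^{1/2}}=\frac{\text{const}}{1/2+i\tau}+h(\tau).$$

Here $h$ is the transform of an integrable function supported on $x<0$, so it is bounded and analytic for $\mathrm{Im}\,\tau>0$. Multiply by $(1/2-i\tau)^{-1/2}$. It follows that $\phi(\tau)/\sqrt{\tau^2+1/4}$ continues into the upper half plane, has there only a simple pole at $\tau=i/2$, and vanishes at infinity. Being even, it behaves in the same way in the lower half plane. By Liouville's theorem it is proportional to $1/(\tau^2+1/4)$. Therefore

$$\ln\frac{\phi(0)}{\phi(\tau)}=\frac12\ln(1+4\tau^2)=\int_0^\infty\frac{d\omega}{\omega}\,e^{-\beta\omega/2}(1-\cos\beta\omega\tau),$$

and comparison with (3) fixes the impedance uniquely:

$$\mathrm{Re}\,Z(\omega)=\frac{h}{4e^2}\big(1-e^{-\omega/T}\big).\qquad (18)$$

This impedance depends on temperature and has $E_c=\infty$. No real circuit, then, gives an exactly Lorentzian line. The Lorentzian does emerge far above $T^*$. If $\Gamma_1$ is finite, $c(t)=1-2\Gamma_1|t|+o(t)$, and (6) gives $C(t)\to e^{-2\Gamma|t|}$ as $\lambda\to\infty$ at fixed $\Gamma t$.

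The two limits considered in Ref. [2] can be solved in closed form. We give the results for one quasiparticle, from which (6) gives those at any $\lambda$. At zero impedance the energy is conserved and $A=2w_0$. The spectrum is an average of Lorentzians, as for the elastic processes in Ref. [4]:

$$S_0(\omega)=\int_0^\infty dx\,\rho\,\frac{4w_0}{\omega^2+4w_0^2}=\frac{4\Gamma_0}{\omega^2}\,e^{\zeta}E_1(\zeta),\qquad \zeta=\frac{4\pi\Gamma_0^2}{\omega^2},\qquad (19)$$

where $E_1$ is the exponential integral. Although $\Gamma_1$ diverges, the spectrum is finite without any smearing of the gap, and $S_0(0)=t_w=1/\pi\Gamma_0$. The divergence shows up only as a tail $\omega^{-2}\ln\omega$. This limit attains the lower bound on $S(0)$ in (15) and gives equality in (16).

For high impedance we need a simple comparison. Suppose that further transitions, obeying detailed balance and occurring at a mean rate $\epsilon$, are added to the kinetics. Start the old and the new process from the same equilibrium configuration, and let them make the same jumps until the first extra transition. This occurs within a time $t$ with probability at most $\epsilon t$. The two correlation functions therefore obey

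$$|C_{new}(t)-C(t)|\le2\epsilon|t|.\qquad (20)$$

In the high-impedance limit $k(y)=k(0)\exp(-Ty^2/4E_c)$. Replacing $k(y)$ by $k(0)$ adds transitions, and raises $\Gamma_1$ to $2\pi\Gamma_0k(0)=\Gamma_\infty$. From (7), $1-e^{-z}\le z$ and $\int y^2K_0(|y|/2)\,dy=8\pi$, the added rate is at most $\Gamma_\infty T/E_c$. By (20) the replacement is exact as $T/E_c\to0$ at fixed $\Gamma_\infty t$. The rate (4) then factorizes:

$$g(x,x')=w(x)\,\frac{e^{-x'/2}}{\sqrt{2\pi x'}},\qquad w(x)=\frac{\Gamma_\infty}{\sqrt2}\,e^{x/2}.\qquad (21)$$

The quasiparticle arrives with a Boltzmann distribution at *twice* the temperature, whatever its initial energy, and it leaves at a rate that grows exponentially with energy. Rates of this form also occur in trap models of glasses [11].

Now $Jf=w\langle wf\rangle/\Gamma_\infty$ has rank one, and the inversion in (10) is elementary. It gives the usual formula for an alternating renewal process [12],

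$$\big(1,(A+s)^{-1}1\big)=\frac1s-\frac{2\Gamma_\infty}{s^2}\,\frac{1-\psi}{1+\psi},\qquad \psi=\frac{1}{\Gamma_\infty}\Big\langle\frac{w^2}{w+s}\Big\rangle .$$

With $z=\sqrt2\,s/\Gamma_\infty$ and $x=2p$, we have $\psi=\int_0^\infty dp\,(\pi p)^{-1/2}/(e^p+z)=-\mathrm{Li}_{1/2}(-z)/z$, where $\mathrm{Li}$ is the polylogarithm. Therefore

$$S(\omega)=\frac{4\Gamma_\infty}{\omega^2}\,\mathrm{Re}\,\frac{z+\mathrm{Li}_{1/2}(-z)}{z-\mathrm{Li}_{1/2}(-z)},\qquad z=\frac{i\sqrt2\,\omega}{\Gamma_\infty}.\qquad (22)$$

This line shape has no parameter other than its width. Expanding $\psi=1-z/\sqrt2+z^2/\sqrt3-\cdots$, and evaluating $\langle1/w\rangle$, we find

$$\Gamma_\infty S(0)=\frac{4}{\sqrt3}-1\simeq1.31,\qquad \Gamma_\infty t_w=\frac2{\sqrt3}.\qquad (23)$$

The upper bound in (15) is thus attained. The Gaussian kernel itself approaches these values as $T/E_c\to0$. Its $\Gamma_\infty t_w$ converges because $k(y)/k(0)$ increases monotonically to 1. Its $S(0)$ is squeezed between the value (23), by (12), and the upper bound in (15).

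Between the two limits the natural example is a resistor $R$. Take $r=\alpha/(1+\omega^2/\omega_c^2)$ with $\alpha=Re^2/h$, and let $T\ll\omega_c$. The integral $\int_0^\infty du\,(1-\cos u\tau)/[u\sinh(u/2)]=\ln\cosh\pi\tau$ turns (3) into $\phi=(\pi T/\Omega)^{2\alpha}\cosh^{-2\alpha}\pi\tau$. Here $\Omega=e^{\gamma}\omega_c$, and $\gamma$ is Euler's constant. Hence

$$\Gamma_1=\Gamma_0\Big(\frac{\pi T}{\Omega}\Big)^{2\alpha}\int_0^\infty\frac{d\tau}{\cosh^{2\alpha}(\pi\tau)\sqrt{\tau^2+1/4}}\ \propto\ T^{2\alpha-1/2}.\qquad (24)$$

Any resistance makes the mean rate finite, with $\Gamma_1\simeq\Gamma_0\ln(1/\alpha)$ for small $\alpha$. All the rates (4) carry the same power of $T$. For $T\ll T^*$ the line shape is therefore independent of temperature, and its width follows (24). On cooling, the flips speed up if $R<h/4e^2$ and freeze out if $R>h/4e^2$. This locates, within the kinetic regime, the onset of the trapping proposed in Ref. [2].

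The same resistance separates two kinds of waiting-time statistics. The Fourier transform of $\phi$ is proportional to $|\Gamma_E(\alpha+iy/2\pi)|^2$, with $\Gamma_E$ the gamma function. Stirling's formula gives $e^{y/2}k(y)\simeq(T/\Omega)^{2\alpha}y^{2\alpha-1}/\Gamma_E(2\alpha)$ at large $y$. The escape rate is continuous and positive on $[0,\infty)$, and at large $x$

$$w(x)\simeq w_\infty x^{-\kappa},\qquad \kappa=\tfrac12-2\alpha,\qquad w_\infty=\frac{\pi\Gamma_0(T/\Omega)^{2\alpha}}{\Gamma_E(2\alpha+1/2)} .$$

For $R\ge h/4e^2$ the rate $w$ has a positive infimum, and $q(t)$ decays exponentially. For $R<h/4e^2$ the integral $\int\rho\,e^{-wt}dx$ is dominated at long times by $x^*=(\kappa w_\infty t)^{1/(1+\kappa)}$, and Laplace's method gives

$$\ln q(t)\simeq-\frac{1+\kappa}{\kappa}\,(\kappa w_\infty t)^{2/(3-4\alpha)}.\qquad (25)$$

This holds while $Tx^*$ remains below $\Delta$ and $\omega_c$. At $\alpha=0$ it reduces to the $t^{2/3}$ law of Ref. [4]. The value $h/4e^2$ arises from the competition between the gap-edge singularity and the Ohmic exponent. The same competition affects the binding energy in Ref. [9], although the ground-state transition found there lies at $h/e^2$.

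Finally we consider the Cooper-pair pump discussed in Ref. [2]. The parameters used there are $\Delta=2.31$ K, $E_c=0.42\Delta$, $R_T=85$ kΩ and $N_{eff}\sim10^4$, so that $\Gamma_0\sim10^6\ \mathrm{s^{-1}}$. At $T=0.1$ K, Eq. (8) gives $\Gamma\gtrsim0.05\,\Gamma_0$ for any circuit with this $E_c$. Equation (6) of Ref. [2] gives about $2\times10^{-5}\,\Gamma_0$, lower by three orders of magnitude.

Phonon scattering, pair breaking and recombination within an island conserve its parity and obey detailed balance. They leave (7) and (8) unchanged, and by (20) they alter $C(t)$ by at most $2\epsilon|t|$, where $\epsilon$ is their mean rate. The same bound covers pair processes across the junction. In aluminum at 0.1 K the phonon scattering rate is of order $10^3\ \mathrm{s^{-1}}$ [4,13], well below $\Gamma$, so the memory of the energy survives for many flips.

A galvanically isolated double island [14] is an even closer realization of the model, since its total charge is fixed. In either device a single electrometer record supplies $\Gamma$, $t_w$ and $S(0)$. The inequalities (15) can then be tested without knowing the impedance, the tunnel resistance or the gap.

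**References**

[1] D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. **69**, 1993 (1992); M. T. Tuominen, J. M. Hergenrother, T. S. Tighe, and M. Tinkham, *ibid.* **69**, 1997 (1992).

[2] B. Jankó and V. Ambegaokar, Phys. Rev. Lett. **75**, 1154 (1995); arXiv:cond-mat/9505030.

[3] R. M. Lutchyn, L. I. Glazman, and A. I. Larkin, Phys. Rev. B **74**, 064515 (2006); arXiv:cond-mat/0603640.

[4] R. M. Lutchyn and L. I. Glazman, Phys. Rev. B **75**, 184520 (2007); arXiv:cond-mat/0611692.

[5] M. D. Shaw, R. M. Lutchyn, P. Delsing, and P. M. Echternach, Phys. Rev. B **78**, 024503 (2008).

[6] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992); arXiv:cond-mat/0508728.

[7] J. M. Martinis, M. Ansmann, and J. Aumentado, Phys. Rev. Lett. **103**, 097002 (2009); M. H. Ansari, F. K. Wilhelm, U. Sinha, and A. Sinha, arXiv:1211.4745.

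[8] D. A. Pesin and A. V. Andreev, Phys. Rev. Lett. **93**, 196808 (2004).

[9] M. Houzet, J. S. Meyer, and Yu. V. Nazarov, arXiv:2309.02728; see also arXiv:2601.23100.

[10] R. A. Marcus, J. Chem. Phys. **24**, 966 (1956).

[11] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992); B. Rinn, P. Maass, and J.-P. Bouchaud, Phys. Rev. Lett. **84**, 5403 (2000).

[12] D. R. Cox, *Renewal Theory* (Methuen, London, 1962).

[13] S. B. Kaplan *et al.*, Phys. Rev. B **14**, 4854 (1976).

[14] A. A. Esmail, A. J. Ferguson, and N. J. Lambert, arXiv:1709.07815.
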